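\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\df}{\operatorname{def}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\begin{document}
\title{Weak and Strong Matroids over Hyperfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker and Bowler proved that doubly distributive hyperfields are perfect, and that weak matroids over a perfect hyperfield are strong. We investigate the converse problem. We show that a hyperfield is perfect as soon as every sum of at least four terms whose square is null is itself null. When $1\boxplus -1$ is the whole hyperfield, we give a necessary and sufficient condition for perfection, in the form of a local--global principle with respect to orderings. For arbitrary hyperfields, we show that perfection is {\em not} necessary for weak and strong matroids to coincide, and that no finite list of first-order axioms describes the hyperfields over which they do.
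\end{abstract}

\maketitle

\section{Introduction}

Baker and Bowler \cite{BB16,BB19} attach two kinds of matroids to a hyperfield $F$. A {\bf strong} $F$-matroid satisfies all of the Grassmann--Pl\"ucker relations, while a {\bf weak} one need only satisfy the relations with three terms. The two notions agree for linear spaces, oriented matroids and valuated matroids, but not in general. Building on work of Dress and Wenzel \cite{DW92}, Baker and Bowler explain the classical cases by the implications
\[
\text{doubly distributive}\ \Longrightarrow\ \text{perfect}\ \Longrightarrow\ \text{weak}=\text{strong},
\]
where $F$ is {\bf perfect} if the vectors of every strong $F$-matroid are orthogonal to its covectors. Later work has weakened the first hypothesis. In this paper we weaken it further, and then look for conditions which are necessary as well as sufficient.

\subsection{Reduced hyperfields}
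Call a formal sum of nonzero elements of $F$ {\bf null} if the corresponding hypersum contains $0$. Formal sums can be multiplied, and we call $F$ {\bf $L$-reduced} if a sum with at least $L$ terms is null whenever its square is. Our first result (Theorem~\ref{thm:A}) is that every $4$-reduced hyperfield is perfect.

\subsection{Hyperfields with inflation}
We say that $F$ has {\bf inflation} if $1\boxplus-1=F$. Examples include the Krasner and sign hyperfields, the quotient of an infinite field by any multiplicative subgroup of finite index, and the square class hyperfields of quadratic form theory. In this class our sufficient condition is close to being necessary, and we obtain exact criteria (Theorems~\ref{thm:B} and~\ref{thm:Bprime}):
\begin{itemize}
\item $F$ is perfect if and only if it is $5$-reduced and the three-term relations imply the four-term relations. It is equivalent to require perfection only for matroids of rank $2$.
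\item If moreover $-1=1$, or $x^2=1$ for all $x\ne0$, then weak and strong $F$-matroids coincide if and only if $F$ is perfect, if and only if $F$ is $4$-reduced.
\end{itemize}
Here being $L$-reduced amounts to a local--global principle: a sum with at least $L$ terms is null unless some ordering of $F$ gives all of its terms the same sign.

\subsection{The general case}
These results suggest that weak and strong matroids might coincide exactly over the perfect hyperfields, and that it might suffice to test the four-term relations. Both guesses are wrong (Theorem~\ref{thm:C}):
\begin{itemize}
\item There is a hyperfield which is not perfect, but over which every weak matroid is strong.
\item For every $k$ there is a hyperfield over which the three-term relations imply all relations with at most $k$ terms, but not all relations.
\end{itemize}
Consequently double distributivity cannot be replaced by any finite list of first-order axioms which is both necessary and sufficient.

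We leave three questions open. We do not know whether the perfect hyperfields are finitely axiomatizable; whether a hyperfield with inflation over which weak matroids are strong must be perfect; or whether every integer $k\ge4$ occurs as the length of the shortest relation that can fail.

\subsection{Relation to the work of Bowler--Pendavingh and Baker--Zhang}
Bowler and Pendavingh \cite{BP} proved that stringent hyperfields are perfect, and doubly distributive hyperfields are stringent \cite{BS21}. Baker and Zhang \cite{BZ} proved perfection under their more general modified strong fusion axiom. They noted that perfection is preserved by products while their axiom is not, and asked for a simple criterion which is. For hyperfields, being $4$-reduced is such a criterion, and it is strictly weaker than their axiom (Examples~\ref{ex:MSF} and~\ref{ex:squares}). Our proof reduces to the theorem of Bowler and Pendavingh by localizing at a prime ideal. The fact that primality yields perfection goes back to the fuzzy integral domains of \cite{DW92}.

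\subsection{Other related work}
The term ``inflation'' is taken from \cite{And,CLY}. Smith \cite{Smith} shows that tropical extensions preserve perfection. Le and Lowen \cite{LL} show that almost all finite hyperfields are {\em $4$-full}, meaning that all sums with at least four terms are null; such hyperfields are trivially $4$-reduced. Our counterexamples rely on the presentation of the foundation of a matroid due to Baker, Lorscheid and Zhang \cite{BLZ}, which rests on Tutte's homotopy theorem. The way we use it to separate a representation into independent factors is modelled on the structure theorem of \cite{BL}.

\subsection{Structure of the paper}
Section~\ref{sec:hyper} fixes our notation for hyperfields. Section~\ref{sec:matroids} states the main theorems and gives examples. The positive results are proved in Section~\ref{sec:proofs}, and the counterexamples are constructed in Section~\ref{sec:construction}.

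\section{Hyperstructures}\label{sec:hyper}

\subsection{Basic definitions}
Hyperfields are commutative, and are defined as in \cite{BB16}. A {\bf sum} over a hyperfield $F$ is an element $\kappa$ of the group semiring $\mathbb N[F^\times]$; terms equal to $0\in F$ are omitted. We write $\|\kappa\|$ for its {\bf length}, the number of its terms counted with multiplicity, and $[\kappa]\subseteq F$ for the hypersum of its terms. The sum is {\bf null} if $0\in[\kappa]$, and $N$ denotes the set of null sums. We write $-\kappa$ for $(-1)\kappa$. Nothing cancels in $\mathbb N[F^\times]$, so $1-1$ has length $2$.

The axioms give $[\alpha][\beta]\subseteq[\alpha\beta]$, and show that $\alpha+\beta\in N$ if and only if $[\alpha]\cap-[\beta]\neq\emptyset$. In particular $N$ is an ideal, and it satisfies the {\bf fusion} rule: if $z\in F$ and $\alpha+z,\ \beta-z\in N$, then $\alpha+\beta\in N$. A sum is {\bf nilpotent} if some power of it is null.

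\begin{defn}
Let $L\geq2$. The hyperfield $F$ is {\bf $L$-reduced} if $\kappa^2\in N$ implies $\kappa\in N$ whenever $\|\kappa\|\ge L$. It has {\bf inflation} if $1\boxplus-1=F$.
\end{defn}

Suppose $F$ has inflation. Then every term of a sum $\kappa$ belongs to $[\kappa]$. A null sum of positive length has hypersum $F$, so every sum containing it is null. We use these facts without comment.

\subsection{Quotients and orderings}
If $U$ is a subgroup of $F^\times$, the quotient $F/U$ is a hyperfield, in which the image of $\sum a_i$ is null if and only if $\sum a_iu_i\in N$ for some $u_i\in U$ (cf.~\cite{Krasner}).

A hyperfield is {\bf stringent} if $a\boxplus b$ is a singleton whenever $a\ne-b$. In that case $[\kappa]$ is a singleton for every non-null sum $\kappa$ \cite[Lemma 39]{BP}. Examples are the Krasner hyperfield $\mathbb K$, the sign hyperfield $\mathbb S$, and the valuative hyperfield of any totally ordered abelian group.

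An {\bf ordering} of $F$ is a homomorphism $f:F\to\mathbb S$. A sum of positive length is {\bf definite} at $f$ if its terms all have the same image, and {\bf totally indefinite} if it is definite at no ordering. A product is definite at $f$ exactly when its factors are.

\section{Matroids over hyperfields}\label{sec:matroids}

\subsection{Weak, strong and perfect}
We recall what we need from \cite{BB16}, taking the involution to be trivial. A {\bf weak $F$-matroid} of rank $r$ on a finite set $E$ is given, up to a scalar, by an alternating function $\varphi:E^r\to F$ whose support is the set of bases of a matroid and which satisfies the three-term Grassmann--Pl\"ucker relations. Its {\bf circuits} and {\bf cocircuits} are the nonzero multiples of the nonzero vectors
\[
X_{x_i}=(-1)^i\varphi(x_0,\dots,\hat x_i,\dots,x_r),\qquad Y_e=\varphi(e,y_2,\dots,y_r),
\]
where $X$ vanishes outside $\{x_0,\dots,x_r\}$. Duals, minors and push-forwards are as in \cite{BB16}.

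For $X,Y\in F^E$ let $X\cdot Y$ be the sum $\sum_eX_eY_e$. We call $X$ and $Y$ {\bf orthogonal} if it is null. A {\bf Pl\"ucker sum} is a sum $X\cdot Y$ with $X$ a circuit and $Y$ a cocircuit. Those of length at most $3$ are null, and the matroid is {\bf strong} if all of them are. A {\bf vector} is an element of $F^E$ orthogonal to every cocircuit, and a {\bf covector} is one orthogonal to every circuit.

\begin{defn}
The hyperfield $F$ has property $({\rm W}_k)$ if in every weak $F$-matroid all Pl\"ucker sums of length at most $k$ are null. It has property $({\rm W})$ if every weak $F$-matroid is strong. It is {\bf perfect} if in every strong $F$-matroid each vector is orthogonal to each covector.
\end{defn}

We use two known results: perfect hyperfields have property (W) \cite[\S5]{BB16}, and stringent hyperfields are perfect \cite[Theorem 1]{BP}.

\subsection{A sufficient condition}

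\begin{theorem}\label{thm:A}
Every $4$-reduced hyperfield is perfect, and hence has property $({\rm W})$.
\end{theorem}

\subsection{Necessary and sufficient conditions}

\begin{theorem}\label{thm:B}
For a hyperfield $F$ with inflation, the following are equivalent:
\begin{enumerate}
\item $F$ is perfect.
\item In every $F$-matroid of rank $2$, each vector is orthogonal to each covector.
\item $F$ has $({\rm W}_4)$, and every totally indefinite sum of length at least $5$ is null.
\item $F$ has $({\rm W}_4)$ and is $5$-reduced.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:Bprime}
Let $F$ be a hyperfield with inflation in which either $-1=1$, or $x^2=1$ for all $x\in F^\times$. The following are equivalent:
\begin{enumerate}
\item $F$ has $({\rm W}_4)$.
\item $F$ has $({\rm W})$.
\item $F$ is perfect.
\item $F$ is $4$-reduced.
\item Every totally indefinite sum of length at least $4$ is null.
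\end{enumerate}
\end{theorem}

\subsection{Arbitrary hyperfields}

\begin{theorem}\label{thm:C}
\begin{enumerate}
\item There is a countable hyperfield which has $({\rm W})$ but is not perfect.
\item For every $k\ge3$ there is a countable hyperfield which has $({\rm W}_k)$ but not $({\rm W})$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:C}
The class of hyperfields with property $({\rm W})$ is not finitely axiomatizable in the first-order language consisting of $0$, $1$, multiplication and the relation $z\in x\boxplus y$.
\end{cor}

\subsection{Examples}

\begin{example}\label{ex:MSF}
The modified strong fusion axiom of \cite{BZ}, which holds in stringent hyperfields, says that if $\alpha+\gamma,\ \beta-\gamma\in N$, with $\gamma=0$ or $\gamma\notin N$, and $\|\alpha+\beta\|\ge4$, then $\alpha+\beta\in N$. A hyperfield satisfying it is $4$-reduced. Indeed, suppose $\kappa=\sum a_i$ is a non-null sum of length at least $4$ with $\kappa^2\in N$. Then $\sum a_iz_i\in N$ for some $z_i\in[\kappa]$. Applying the axiom with $\gamma=a_i\kappa$, we may replace each $z_i$ in turn by $z_1$. This gives $z_1\kappa\in N$, a contradiction.
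\end{example}

\begin{example}\label{ex:squares}
Let $K$ be a field of characteristic not $2$ with more than five elements. Then $K/K^{\times2}$ has inflation, and a sum of positive length is null exactly when the corresponding diagonal quadratic form is isotropic. By Theorem~\ref{thm:Bprime}, weak and strong matroids over $K/K^{\times2}$ coincide if and only if every totally indefinite quadratic form over $K$ of dimension at least $4$ is isotropic. This fails for $\mathbb Q$, because of $\langle1,1,1,-7\rangle$. It holds for $\mathbb R(t)$, by a theorem of Witt \cite{Witt}. In the latter case modified strong fusion fails: take $\alpha=t+t$, $\beta=1+1$ and $\gamma=1-t$.
\end{example}

\begin{example}
If $K$ is an infinite field and $U\le K^\times$ has finite index, then $U-U=K$ \cite{BS92,Turnwald}, so Theorem~\ref{thm:B} applies to $K/U$. If $-1\in U$, for instance if the index is odd, then there are no orderings, and $K/U$ has (W) if and only if it is $4$-full.
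\end{example}

The inflation hypothesis cannot be dropped from Theorem~\ref{thm:B}, as Krasner's hyperfields of valued fields show.

\begin{prop}\label{prop:Krasner}
Let $K$ be a field with a non-Archimedean absolute value, let $0<\epsilon<1$, and let $U=\{u:|u-1|\le\epsilon\}$. Then $K/U$ is perfect. If some $c\in K$ satisfies $|c|^2\le\epsilon<|c|$, then $K/U$ is not $L$-reduced for any $L$.
\end{prop}

\section{Proofs}\label{sec:proofs}

\subsection{Reduction to minors}
A matroid of rank $2$ on a set $S$ is given by an alternating array $(p_{ij})$ with
\begin{equation}\tag{R1}
p_{ij}p_{kl}-p_{ik}p_{jl}+p_{il}p_{jk}\in N.
\end{equation}
It is strong, since its circuits have at most three elements. Let $X$ be a vector and $Y$ a covector, both of full support. Replacing $p_{ij}$ by $p_{ij}/Y_iY_j$ and $X_i$ by $X_iY_i$, we may assume $Y=(1,\dots,1)$. The conditions on $Y$ and $X$ then read
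\begin{gather}
p_{ij}+p_{jk}+p_{ki}\in N,\tag{R2}\\
\textstyle\sum_jp_{ij}X_j\in N.\tag{R3}
\end{gather}
Say that $F$ has property $({\rm L}_n)$ if (R1)--(R3) imply $\sum_jX_j\in N$ whenever $|S|=n$ and all $X_j$ and all $p_{ij}$ with $i\ne j$ are nonzero.

\begin{lemma}\label{lem:short}
Let $X$ be a vector and $Y$ a covector of an $F$-matroid, and let $S$ be the intersection of their supports. Then $X|_S$ is a vector and $Y|_S$ a covector of a minor on $S$. The sum $X\cdot Y$ is null if $|S|\le3$, or if $|S|=4$ and $F$ has $({\rm L}_4)$.
\end{lemma}

\begin{proof}
Delete the elements outside the support of $X$, and contract the remaining elements outside $S$. The first claim follows from the description of the circuits and cocircuits of a minor. This minor has no loops or coloops. If it has rank $1$ then $Y|_S$ is a cocircuit, and if it has corank $1$ then $X|_S$ is a circuit; in both cases $X\cdot Y\in N$.

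It remains to treat rank $2$ on $S=\{1,2,3,4\}$, normalized as above. If no $p_{ij}$ vanishes, use $({\rm L}_4)$. Otherwise say $p_{12}=0$. By (R2), $p_{13}=p_{23}=c$ and $p_{14}=p_{24}=d$, and $c,d\neq0$ as there are no coloops. By (R3), $cX_3=-dX_4$ and $cX_1+cX_2-p_{34}X_4\in N$. By (R2), the sum
\[
(p_{34}-d+c)X_4=p_{34}X_4+cX_3+cX_4
\]
is null. Fusion gives $c(X_1+X_2+X_3+X_4)\in N$.
\end{proof}

The next reduction is the one used in \cite[\S5]{BB16}.

\begin{lemma}\label{lem:reduce}
Let $X\cdot Y$ be a Pl\"ucker sum of length $n\ge2$ in a weak $F$-matroid. There is a minor on a set $S\sqcup T$, with $|S|=n$ and $|T|=n-2$, in which $S-i$ and $T+i$ are bases for all $i\in S$, and whose Pl\"ucker sum $\sum_{i\in S}\pm\varphi(S-i)\varphi(T+i)$ is a scalar multiple of $X\cdot Y$.
\end{lemma}

\begin{proof}
Let $S$ be the intersection of the supports. Contract the rest of the support of $X$ and delete the rest of the support of $Y$, so that $S$ is both a circuit and a cocircuit. Contract a basis of the contraction by $S$ to make $S$ spanning, and dually make it cospanning. The rank and corank are now both $n-1$, and the complement $T$ of $S$ is an independent hyperplane.
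\end{proof}

\begin{lemma}\label{lem:U36}
If $F$ has inflation and $({\rm W}_4)$, then it has $({\rm L}_4)$.
\end{lemma}

\begin{proof}
Given $p$ and $X$ on $\{1,2,3,4\}$, define an alternating function of rank $3$ on $\{1,2,3,4,s,t\}$ by
\begin{gather*}
\varphi(s,t,i)=1,\qquad\varphi(s,i,j)=\varphi(t,i,j)=p_{ij},\\
\varphi(i,j,k)=\operatorname{sign}(i,j,k,l)X_l,
\end{gather*}
where $\{i,j,k,l\}=\{1,2,3,4\}$. A three-term relation is given by a contracted element and four others. If $s$ or $t$ is contracted, it is (R1) or (R2). If $i$ is contracted and the others are $j,k,l$ and one of $s,t$, it is (R3). If $i$ is contracted and the others are $s,t,j,k$, the sum is $\varphi(i,j,k)-p_{ij}p_{ik}+p_{ik}p_{ij}$, which is null by inflation. So $\varphi$ is a weak $F$-matroid. Its Pl\"ucker sum for $(1,2,3,4)$ and $(s,t)$ is $\pm\sum_iX_i$.
\end{proof}

\subsection{Localization}

\begin{lemma}\label{lem:localize}
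Let $\tau$ be a sum which is not nilpotent, and suppose that $\rho\tau\in N$ for every nilpotent multiple $\rho$ of $\tau$. Then $\tau$ has non-null image in some stringent quotient $F/U$. If $F$ has inflation and $\|\tau\|\ge2$, then $\tau$ is definite at some ordering.
\end{lemma}

\begin{proof}
By Zorn's lemma, choose a multiplicatively closed set $\Sigma$ of sums which contains $1$ and $\tau$, is disjoint from $N$, and is maximal with these properties. Let $P$ be its complement. If $\lambda\in P$, then $\lambda^m\sigma\in N$ for some $m\geq1$ and $\sigma\in\Sigma$. So $\lambda\sigma\tau$ is nilpotent, and $\lambda\sigma\tau^2\in N$. Hence
\[
P=\{\lambda:\lambda\sigma\in N\text{ for some }\sigma\in\Sigma\}.
\]
This is an ideal which contains $N$ and no sum of length $1$. We claim that
\begin{equation}\label{eq:SF}
\alpha+\gamma\in P,\quad\beta-\gamma\in P,\quad\gamma\notin P\quad\Longrightarrow\quad\alpha+\beta\in P.
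\end{equation}
Choose $\sigma\in\Sigma$ with $(\alpha+\gamma)\sigma,\ (\beta-\gamma)\sigma\in N$, and then $x\in[\alpha\sigma]\cap-[\gamma\sigma]$ and $y\in[\beta\sigma]\cap[\gamma\sigma]$. We have $xy\in[\alpha\gamma\sigma^2]$ and $-xy\in[\beta\gamma\sigma^2]$. So $(\alpha+\beta)\gamma\sigma^2\in N$, and $\gamma\sigma^2\in\Sigma$. This proves (\ref{eq:SF}).

Taking $\gamma$ of length $1$ shows that $U=\{u\in F^\times:1-u\in P\}$ is a subgroup, and that membership in $P$ is unaffected when one term of a sum is multiplied by an element of $U$. Thus every sum with null image in $F/U$ lies in $P$. In particular the image of $\tau$ is not null. Suppose $aU\neq-bU$ are nonzero, so that $a+b\notin P$. If $zU$ and $z'U$ lie in $aU\boxplus bU$, then $a+b-z$ and $a+b-z'$ lie in $P$. By (\ref{eq:SF}), $z-z'\in P$, so $zU=z'U$. Hence $F/U$ is stringent.

If $F$ has inflation then so does $F/U$. There $a\boxplus b$ contains both $a$ and $b$ for nonzero $a,b$, so stringency forces $a=\pm b$. Thus $F/U$ is $\mathbb K$ or $\mathbb S$. Over $\mathbb K$ all sums of length at least $2$ are null, so it is $\mathbb S$.
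\end{proof}

\begin{lemma}\label{lem:localglobal}
A hyperfield $F$ is $L$-reduced if and only if every non-null sum of length at least $L$ has non-null image under some homomorphism to a stringent hyperfield. If $F$ has inflation, this holds if and only if every totally indefinite sum of length at least $L$ is null.
\end{lemma}

\begin{proof}
If $F$ is $L$-reduced, every nilpotent sum of length at least $L$ is null, so Lemma~\ref{lem:localize} applies to every non-null sum of length at least $L$. Conversely, a non-null sum over a stringent hyperfield has hypersum $\{z\}$ with $z\neq0$, so its square has hypersum $\{z^2\}$ and is not null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $X$ be a vector and $Y$ a covector of a strong $F$-matroid. Under a homomorphism to a stringent hyperfield they become a vector and a covector of the push-forward, so the image of $X\cdot Y$ is null. If $\|X\cdot Y\|\ge4$, then $X\cdot Y$ is null by Lemma~\ref{lem:localglobal}. Otherwise it is null by Lemma~\ref{lem:short}.
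\end{proof}

\subsection{Matroids of rank two}
Inflation provides many matroids of rank $2$, and we use them to turn null products into null sums.

\begin{lemma}\label{lem:blocks}
Suppose $F$ has inflation and $({\rm L}_n)$. Let $m\in\{2,3\}$, and let $\kappa_1,\dots,\kappa_m$ be sums of positive length with total length $n$. Let $q_{st}=-q_{ts}\in F^\times$ be given for $s\ne t$, with $q_{12}+q_{23}+q_{31}\in N$ if $m=3$. Put $\lambda_s=\sum_{t\ne s}q_{st}\kappa_t$. If $\kappa_s\lambda_s\in N$ for every $s$, then $\kappa_1+\dots+\kappa_m\in N$.
\end{lemma}

\begin{proof}
Let $(X_i)_{i\in S}$ list all the terms, so that $S$ is divided into $m$ blocks, and order each block. Put $p_{ij}=q_{st}$ if $i$ and $j$ lie in different blocks $s$ and $t$. Put $p_{ij}=-p_{ji}=\epsilon_i$ if $i<j$ lie in the same block, with $\epsilon_i\in F^\times$ to be chosen.

Suppose some block meets a set $I\subseteq S$ at least twice, and let $k,l$ be the last two elements of $I$ in that block. Then $p_{ik}=p_{il}$ for all other $i\in I$. So every sum (R1) contains a cancelling pair. So does every sum (R2), unless it is $\pm(q_{12}+q_{23}+q_{31})$. Thus (R1) and (R2) hold for any choice of the $\epsilon_i$.

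Fix a block $s$, with terms $a_1,\dots,a_h$, and put
\[
\kappa^{(i)}=a_i+\dots+a_h,\qquad\lambda^{(i)}=\lambda_s-\sum_{j<i}\epsilon_ja_j.
\]
Condition (R3) at the $i$th element says that $\lambda^{(i)}+\epsilon_i\kappa^{(i+1)}\in N$. We choose the $\epsilon_i$ in turn, maintaining $\kappa^{(i)}\lambda^{(i)}\in N$, which holds for $i=1$. If it holds for some $i<h$, there is $e\in[\lambda^{(i)}]$ with $-a_ie\in[\kappa^{(i+1)}\lambda^{(i)}]$. We may take $e\ne0$: if $e=0$ works, then both hypersums equal $F$. Put $\epsilon_i=-e/a_h$. Then $-e\in[\epsilon_i\kappa^{(i+1)}]$, which gives (R3) at $i$. Also $a_ie\in[-\epsilon_ia_i\kappa^{(i+1)}]$, which gives $\kappa^{(i+1)}\lambda^{(i+1)}\in N$. Finally $a_h\lambda^{(h)}\in N$ gives (R3) at $h$. Now apply $({\rm L}_n)$.
\end{proof}

For $m=2$ the lemma says that, for sums $\alpha,\beta$ of positive length with total length $n$,
\begin{equation}\label{eq:Z}
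\alpha\beta\in N\quad\Longrightarrow\quad\alpha+\beta\in N.
\end{equation}

\begin{lemma}\label{lem:five}
If $F$ has inflation and has $({\rm L}_n)$ for all $n$, then every totally indefinite sum of length at least $5$ is null.
\end{lemma}

\begin{proof}
We proceed in five steps. Throughout, $r$ denotes a single term.

{\em Step 1: if $\rho\theta\notin N$ and $\|\theta\|\ge2$, then $\rho^2\notin N$.} Write $\theta=r+\theta'$. Applying (\ref{eq:Z}) to $\rho r+\rho\theta'$ gives $\rho^2r\theta'\notin N$.

{\em Step 2: if $\rho^2\notin N$ and $\|\rho\|\ge3$, then $\rho$ is not nilpotent.} Write $\rho=r+\rho'$. Applying (\ref{eq:Z}) to $\rho r+\rho\rho'$ gives $\rho^2r\rho'\notin N$, so $\rho^4\notin N$ by Step 1. Now repeat with $\rho^2$ in place of $\rho$.

{\em Step 3: if $\mu+\mu'+r\notin N$ and $\|\mu\|,\|\mu'\|\ge2$, then $\tau=\mu\mu'$ is definite at some ordering.} By (\ref{eq:Z}), $\mu(\mu'+r)=\tau+\mu r$ is not null, and then neither is $\tau\mu r$. By Steps 1 and 2, $\tau$ is not nilpotent. If $\rho$ is a nonzero nilpotent multiple of $\tau$, then $\rho^2\in N$ by Step 2, so $\rho\tau\in N$ by Step 1. Lemma~\ref{lem:localize} applies.

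{\em Step 4: a totally indefinite product $(a+a')(b_1+\dots+b_h)$ with $h\ge3$ is null.} If not, apply Step 3 to it with
\[
\mu=a(b_1+b_2),\quad\mu'=a(b_3+\dots+b_h)+a'(b_2+\dots+b_h),\quad r=a'b_1.
\]
At an ordering where $\mu$ and $\mu'$ are definite, $a$ and $a'$ have the same sign and so do all the $b_j$. This is a contradiction.

{\em Step 5.} Let $\sigma$ be totally indefinite of length at least $5$. Write $\sigma=\kappa_1+\kappa_2+\kappa_3$ with $\|\kappa_1\|=\|\kappa_2\|=2$, and choose a term $a_s$ of each $\kappa_s$. The product of $a_1+a_2$ and $\theta=a_3(1-a_2/a_1)$ contains a cancelling pair. By (\ref{eq:Z}) there is $c\in[\theta]$ with $a_1+a_2+c\in N$, and as before we may take $c\neq0$. Put $q_{23}=a_1$, $q_{31}=a_2$ and $q_{12}=c$, so that
\[
\lambda_1=c\kappa_2-a_2\kappa_3,\qquad\lambda_2=a_1\kappa_3-c\kappa_1,\qquad\lambda_3=a_2\kappa_1-a_1\kappa_2.
\]
The sum $\lambda_3$ contains a cancelling pair, so $\kappa_3\lambda_3\in N$.

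Suppose $\kappa_1\lambda_1$ or $\kappa_2\lambda_2$ is definite at an ordering $f$. Then each $\kappa_s$ is definite at $f$, and $f(c)=-f(a_3)$. If $f(a_1)\neq f(a_2)$, then $c\in[\theta]$ would give $f(c)=f(a_3)$. Hence $f(a_1)=f(a_2)=-f(c)=f(a_3)$, and $\sigma$ is definite at $f$, a contradiction. So both products are totally indefinite, and they are null by Step 4. Lemma~\ref{lem:blocks} gives $\sigma\in N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Consider the condition $(*)$ that $F$ has $({\rm L}_4)$ and every totally indefinite sum of length at least $5$ is null. It implies (1). Indeed, if $X$ is a vector and $Y$ a covector, then $X\cdot Y$ is null when its length is at most $4$, by Lemma~\ref{lem:short}, and is otherwise totally indefinite because $\mathbb S$ is perfect. Clearly (1) implies (2), and (2) implies $(*)$ by Lemma~\ref{lem:five}. So (1), (2) and $(*)$ are equivalent. They imply (3), since perfect hyperfields have (W). Conversely (3) implies $(*)$ by Lemma~\ref{lem:U36}. Finally (3) and (4) are equivalent by Lemma~\ref{lem:localglobal}.
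\end{proof}

\subsection{Proof of Theorem~\ref{thm:Bprime}}
We know that $(5)\Leftrightarrow(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$. Assume (1). By Lemma~\ref{lem:U36}, we may use Lemma~\ref{lem:blocks} and (\ref{eq:Z}) with $n=4$.

Suppose first that $-1=1$, and let $a,b,g,h\in F^\times$. The product $(a+b)\cdot g(a+b)$ contains a cancelling pair, so $(a+b)+g(a+b)=(a+b)(1+g)$ is null by (\ref{eq:Z}). Applying (\ref{eq:Z}) again gives $a+b+h(1+g)\in N$. So all sums of length $4$, and hence all longer sums, are null.

Now suppose that $x^2=1$ for all $x\in F^\times$. Let $A=1+u$ be non-null. We claim that for every sum $\lambda$ of positive length,
\begin{equation}\label{eq:dist}
[A\lambda]\setminus\{0\}\subseteq[A][\lambda].
\end{equation}
First let $s\in cx\boxplus dx'$, where $s,c,d\in F^\times$ and $x,x'\in[A]$. Apply Lemma~\ref{lem:blocks} with
\[
(\kappa_1,\kappa_2,\kappa_3)=(sA,-c,-d),\qquad(q_{23},q_{31},q_{12})=(s,-cx,-dx').
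\]
The sums $\kappa_1\lambda_1=scd\,A(x'-x)$, $\lambda_2=sd(x'A-1)$ and $\lambda_3=sc(1-xA)$ are null. Hence $sA-c-d\in N$, that is, $s\in[A][c+d]$. Now (\ref{eq:dist}) follows by induction on $\|\lambda\|$, the case of length $1$ being clear. If $\lambda=c+\lambda'$ and $0\neq s\in[A\lambda]$, then $s\in cx\boxplus y$ with $x\in[A]$ and $y\in[A\lambda']$. If $y=0$ we are done, since $c\in[\lambda]$. Otherwise $y=dx'$ with $d\in[\lambda']$ and $x'\in[A]$, and $s\in[A][c+d]\subseteq[A][\lambda]$.

If $1+A\lambda\in N$, then (\ref{eq:dist}) gives $x\in[A]$ with $-x\in[\lambda]$, so $A+\lambda\in N$. After scaling, this says that
\begin{equation}\label{eq:grow}
a+b+\lambda\notin N\quad\Longrightarrow\quad a+(1+ab)\lambda\notin N.
\end{equation}

Let $\sigma=a+b+c+\mu$ be non-null of length at least $4$, and put $A=1+ab$. By (\ref{eq:grow}), $cA+a+A\mu\notin N$. Applying (\ref{eq:grow}) to the two terms of $cA$ gives $c+A(a+A\mu)\notin N$. This sum contains $\sigma+\mu$. So any term of a non-null sum of length at least $4$ may be duplicated, and the sum stays non-null. In particular $a+b+\sigma\notin N$, and (\ref{eq:grow}) gives $(1+ab)\sigma\notin N$. This sum contains $\sigma$, so we can iterate. If $\sigma=a_1+\dots+a_n$, we find that $\sigma\prod_{i\ge2}(1+a_1a_i)$ is not null. It contains $a_1\sigma^2$, so $\sigma^2\notin N$. This proves (4).\qed

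\subsection{Proof of Proposition~\ref{prop:Krasner}}
We work with representatives in $K$. A sum $\sum a_i$ is null in $K/U$ if and only if $|\sum a_i|\le\epsilon\max|a_i|$. So for $c$ as in the statement, the sum $c+(1-1)+\dots+(1-1)$ is not null but its square is.

To prove perfection we may assume, by Lemma~\ref{lem:short}, that the vector $X$ and the covector $Y$ have full support. Choose a basis $B$ maximizing $|\varphi(B)|\prod_{b\in B}|X_b|$. For $b\in B$ and $e\notin B$, let $d_{be}$ be the entry at $e$ of the fundamental cocircuit of $b$, normalized to be $1$ at $b$. Then $-d_{be}$ is the entry at $b$ of the normalized fundamental circuit of $e$, and $|d_{be}X_e|\le|X_b|$ by the choice of $B$. In $K$ we have
\[
\sum_iX_iY_i=\sum_{b\in B}Y_b\Big(X_b+\sum_{e\notin B}d_{be}X_e\Big)+\sum_{e\notin B}X_e\Big(Y_e-\sum_{b\in B}d_{be}Y_b\Big).
\]
Each bracket is null in $K/U$, and each monomial on the right has absolute value at most $\max|X_iY_i|$. Hence $|\sum X_iY_i|\le\epsilon\max|X_iY_i|$.\qed

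\section{Hyperfields with prescribed relations}\label{sec:construction}

In this section we prove Theorem~\ref{thm:C}. The hyperfields we construct have $-1=1$. Whether a sum of length at least $4$ is null is decided by an explicit numerical rule. The null sums of length $3$ are added only as associativity demands, so that we keep control of all weak matroids.

\subsection{The construction}
A {\bf triple} is a sum of length $3$ over an abelian group, and its {\bf orbit} is the set of its multiples by group elements. A triple is {\bf tropical} for a homomorphism to a totally ordered group if the largest of the values on its three terms occurs at least twice. We start from the following data:
\begin{itemize}
\item a free abelian group $G_0$ of finite rank, and homomorphisms $\pi_\omega:G_0\to\ZZ$ indexed by a finite set $\Omega$;
\item integers $0\le\delta_0\le\delta$;
\item a union $\cH_0$ of orbits of triples, each of which has three distinct terms and is tropical for $\pi_\omega$ for all but at most $\delta_0$ indices $\omega$.
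\end{itemize}
The {\bf defect} $\df(\kappa)$ of a sum is the number of $\omega$ for which $\pi_\omega$ takes pairwise distinct values on the terms of $\kappa$, counted with multiplicity.

We enlarge $(G_0,\cH_0)$ step by step, extending the $\pi_\omega$ and one further homomorphism $\nu$ to $\ZZ$, which is zero on $G_0$. At each stage the current set $\cH$ of triples is divided into {\bf classes}, which are unions of orbits. These are the {\bf initial} class, which contains $\cH_0$; a class $\cJ$, empty at first; and {\bf free} classes, each with a distinguished orbit called its {\bf root}.

A {\bf task} is a sum $\kappa=a+b+\lambda$ over the current group $G$, with a distinguished pair of terms $a,b$, such that $n=\|\kappa\|\ge4$ and $\df(\kappa)\le(n-2)\delta$. If $n=4$ we write $\lambda=c+d$, and we exclude the case where $a=b$ and $c=d$. To perform the task, adjoin a free generator $z$ to $G$, close $\cH$ under the enlarged group, and add the orbit of $a+b+z$. If $n=4$, also add the orbit of $c+d+z$. There are three cases. In the first two we allow the two pairs, or the two members of a pair, to be interchanged.

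\smallskip
{\em Case 1: $n=4$, $a=b$, and the triples $a+a+c$ and $a+a+d$ are already in $\cH$.} Put $\pi_\omega(z)=\max(\pi_\omega(c),\pi_\omega(d))$ and $\nu(z)=\nu(a)-1$. The new orbits join $\cJ$.

\smallskip
{\em Case 2: $n=4$, $a\ne b$, and $c=a^2/e$, $d=b^2/e$ for a triple $a+b+e$ already in $\cH$.} This triple is unique, as $G$ is torsion-free. Put $\pi_\omega(z)=\pi_\omega(e)$ and $\nu(z)=\nu(e)$. The new orbits join the class of $a+b+e$. Note that under $\nu$ and each $\pi_\omega$, the values on the new triples are those on $a+b+e$ and on $(a^2+b^2+e^2)/e$.

\smallskip
{\em Case 3: all other tasks.} Fix a term $c$ of $\lambda$. If $\pi_\omega$ repeats a value on $\kappa$, choose $\pi_\omega(z)$ so that it repeats a value on both $a+b+z$ and $z+\lambda$. For this we can take $\pi_\omega(c)$ if the repetition is within $a+b$, take $\pi_\omega(a)$ if it is within $\lambda$, and take the repeated value otherwise. Of the remaining $\df(\kappa)$ indices, put $\pi_\omega(z)=\pi_\omega(c)$ for $\min(\delta,\df(\kappa))$ of them, and $\pi_\omega(z)=\pi_\omega(a)$ for the rest. Then
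\[
\df(a+b+z)\le\delta,\qquad\df(z+\lambda)\le(n-3)\delta.
\]
If a new triple has the form $x+x+z$, its orbit joins $\cJ$ and we put $\nu(z)=\nu(x)-1$. If there is no such triple, put $\nu(z)=0$. Every other new orbit becomes the root of a new free class.

\smallskip
Each stage has countably many tasks, so we can arrange a sequence of steps in which every task is eventually performed. From now on $G$ and $\cH$ denote the final group and set of triples. The group $G$ is countable and free abelian. The following properties are preserved by each of the three cases.
\begin{itemize}
\item[(I1)] Every triple in $\cH$ has defect at most $\delta$.
\item[(I2)] Every triple of the form $x+x+y$ in $\cH$ lies in $\cJ$ and has $\nu(y)=\nu(x)-1$. In particular no triple has three equal terms.
\item[(I3)] Every triple in $\cJ$ is tropical for each $(\nu,\pi_\omega):G\to\ZZ^2$, with the lexicographic order.
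\item[(I4)] For each triple in the initial class (resp.\ a free class) there is a triple in $\cH_0$ (resp.\ in the root) such that, under every $\pi_\omega$, the values of the former are a positive multiple of those of the latter, up to order and an additive constant.
\end{itemize}

Let $N$ consist of the empty sum, the sums $a+a$, the triples in $\cH$, and the sums of length $n\ge4$ with defect at most $(n-2)\delta$.

\begin{lemma}
The rule $a\boxplus b=\{z:a+b+z\in N\}$ makes $F=G\cup\{0\}$ a hyperfield with $-1=1$, whose set of null sums is $N$.
\end{lemma}

\begin{proof}
Every member of $N$ of length $n\ge2$ has defect at most $(n-2)\delta$. We first check fusion. Suppose $\alpha+z,\ \beta+z\in N$. We may assume $\|\alpha\|,\|\beta\|\ge2$, the other cases being trivial. If $z=0$, then $\df(\alpha+\beta)\le\df(\alpha)$. If $z\neq0$ and $\pi_\omega$ takes distinct values on $\alpha+\beta$, then it does so on $\alpha+z$ or on $\beta+z$. Hence
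\[
\df(\alpha+\beta)\le\df(\alpha+z)+\df(\beta+z)\le(\|\alpha\|+\|\beta\|-2)\delta.
\]
In either case $\alpha+\beta\in N$.

Conversely, if $a+b+\lambda\in N$, there is $z\in a\boxplus b$ with $z+\lambda\in N$. This is trivial for length at most $3$, it holds with $z=0$ in the excluded case, and otherwise it is the result of a task. Thus $a+b+\lambda\in N$ if and only if $z+\lambda\in N$ for some $z\in a\boxplus b$. Taking $\lambda=a+b$ shows that $a\boxplus b\neq\emptyset$. Taking $\lambda=c+w$ shows that $w\in(a\boxplus b)\boxplus c$ if and only if $a+b+c+w\in N$, which gives associativity. The other axioms are immediate, and induction on length identifies the null sums with $N$.
\end{proof}

\subsection{Five points on a line}

\begin{lemma}\label{lem:pentagon}
The five three-term Pl\"ucker sums of an $F$-matroid $(p_{ij})$ with underlying matroid $U_{2,5}$ lie in a single class.
\end{lemma}

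\begin{proof}
We may assume that they do not all come from $\cH_0$. Consider the last step which created one of their orbits. Let $z$ be its generator, and let $v:G\to\ZZ$ give the exponent of $z$. On each of the five triples, the values of $v$ are $(0,0,1)$ or $(0,0,0)$ up to a constant, according to whether or not its orbit was created in this step.

So $-v(p_{ij})$ satisfies the four-point condition, and is described by a metric tree with five leaves \cite[\S4.3]{MS}. Scale the tree so that the gap between the values on a triple is the length of the inner path of the corresponding four leaves. These lengths are all $0$ or $1$, and not all $0$. Hence the tree has exactly one inner edge, which we may take to separate $\{1,2\}$ from $\{3,4,5\}$.

Rescale so that $p_{13}=p_{14}=p_{15}=1$ and $v(p_{23})=0$. For distinct $i,j\in\{3,4,5\}$ write $y_i=p_{2i}$ and $zq_{ij}=p_{12}p_{ij}$. Then $v(y_i)=v(q_{ij})=0$. Up to scalars, our triples are the three triples $y_i+y_j+zq_{ij}$, which come from this step, and
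\begin{equation}\label{eq:old}
q_{45}+q_{35}+q_{34},\qquad y_3q_{45}+y_4q_{35}+y_5q_{34},
\end{equation}
whose orbits are older. Each of the first three equals $q_{ij}(a+b+z)$ or $q_{ij}(c+d+z)$, and two are of the same kind. After relabelling, we may assume that $\{y_3,y_4\}=q_{34}\{a,b\}$ and $\{y_4,y_5\}=q_{45}\{a,b\}$.

If $a=b$, then $y_3=y_4=y_5$. The third triple is then of the same kind as the other two, because $c=d$ is excluded. So $q_{34}=q_{35}=q_{45}$, contradicting (I2). Thus $a\ne b$. We may multiply all $y_i$ and $q_{ij}$ by a common scalar and interchange $a$ and $b$, which leaves two possibilities.

The first is $(y_3,y_4,y_5)=(a,b,a)$. Then $q_{34}=q_{45}=1$, and the third triple is $q_{35}(c+d+z)$ with $c=d$ and $q_{35}=a/c$. The triples (\ref{eq:old}) are multiples of $c+c+a$ and $c+c+b$. So the step was in Case 1, and all five triples lie in $\cJ$.

The second is $(y_3,y_4,y_5)=(a^2,ab,b^2)$. Then $q_{34}=a$ and $q_{45}=b$. Since $G$ is torsion-free, the third triple is $e(c+d+z)$, where $e=q_{35}$ and $\{a^2,b^2\}=e\{c,d\}$. Both triples (\ref{eq:old}) are multiples of $a+b+e$. So the step was in Case 2, and all five triples lie in the class of $a+b+e$.
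\end{proof}

\subsection{Separating the classes}
Let $M$ be a matroid of rank $r$, and let $\psi$ be a function from its bases to $G$. An {\bf octahedron} consists of an $(r-2)$-set $I$ and four further elements $a,b,c,d$. Its {\bf products} are those of
\[
\psi(Iab)\psi(Icd),\qquad\psi(Iac)\psi(Ibd),\qquad\psi(Iad)\psi(Ibc)
\]
in which both sets are bases. There are $0$, $2$ or $3$ of them, and the octahedron is {\bf full} if there are $3$. Call $\psi$ a {\bf representation} if the products agree on every octahedron that is not full. These are the representations of $M$ over the pasture with unit group $G$ in which $-1=1$ and every triple is null. A {\bf rescaling} multiplies $\psi(B)$ by $g\prod_{e\in B}g_e$ for fixed $g,g_e\in G$.

Call an embedded minor of $M$ {\bf special} if it is isomorphic to $U_{2,4}$, $U_{2,5}$, $U_{3,5}$, the series or the parallel extension of $U_{2,4}$, $U_{2,4}\oplus U_{1,2}$, $F_7$ or $F_7^*$. The foundation of $M$ represents rescaling classes of representations over pastures \cite{BL}. It is the colimit of the foundations of the special minors \cite[Theorem B]{BLZ}, and its unit group is generated by $-1$ and the cross ratios \cite[Proposition 6.4]{Wenzel}. For our pasture these results say the following.

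\begin{theorem}[\cite{BLZ,Wenzel}]\label{thm:BLZ}
Suppose that a rescaling class of representations is given on each special minor of $M$, compatibly with passing to smaller special minors. Then these classes are induced by a representation of $M$. A representation whose products agree on every octahedron is a rescaling of the constant function $1$.
\end{theorem}

Now let $\varphi$ be a weak $F$-matroid with underlying matroid $M$. As $-1=1$, it is a representation in the above sense. The products of $\varphi$ on a full octahedron form a triple in $\cH$, and we say that this triple and its class {\bf occur} in $\varphi$.

\begin{lemma}\label{lem:separate}
For each class $\cC$ there is a representation $\psi_\cC$ of $M$ with the following properties. On a full octahedron whose triple lies in $\cC$, its products are proportional to those of $\varphi$. On every other octahedron, its products agree.
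\end{lemma}

\begin{proof}
All full octahedra of a special minor have their triples in one class. For $U_{2,5}$, and by duality for $U_{3,5}$, this is Lemma~\ref{lem:pentagon}. For the series and parallel extensions and for $U_{2,4}\oplus U_{1,2}$, the two-term relations show that the triples lie in one orbit. The minors $F_7$ and $F_7^*$ have no full octahedra, and they neither contain nor are contained in other special minors. Assign to a special minor the restriction of $\varphi$ if $\cC$ occurs in it, and the constant function otherwise. These choices are compatible, so Theorem~\ref{thm:BLZ} applies.
\end{proof}

The next lemma explains the factor $n-2$ in the definition of $N$.

\begin{lemma}\label{lem:count}
Suppose $M$ has ground set $S\sqcup T$, where $|S|=n\geq4$, $|T|=n-2$, and $T+i$ is a basis for every $i\in S$. Then at most $n-2$ classes other than $\cJ$ occur in $\varphi$.
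\end{lemma}

\begin{proof}
For $t\in T$, the minor $M/(T-t)$ has rank $2$. Any two of its full octahedra are joined by a sequence of moves which either replace an element by a parallel one or stay within a $U_{2,5}$. So at most one class occurs in this minor. Let $\cC\ne\cJ$ be a class occurring in none of these $n-2$ minors. It suffices to show that $\cC$ does not occur at all.

Rescale $\psi=\psi_\cC$ so that $\psi(T+i)=1$ for all $i\in S$. Fix $t\in T$. The octahedra $(T-t;t,i,j,l)$ show that $\psi(T-t+i+j)=\psi(T-t+i+l)$ whenever both sets are bases. The pairs $\{i,j\}\subseteq S$ for which $T-t+i+j$ is a basis are the edges of a complete multipartite graph, so this value depends only on $t$. After rescaling the elements of $T$, we therefore have $\psi(B)=1$ for all bases with $|B\cap S|\le2$.

We show that $\psi(B)=1$ for all bases $B$, by induction on $\ell=|B\cap S|$. If $\ell\ge3$, then $|T\setminus B|=\ell-1\geq2$. Choose distinct $t,t'\in T\setminus B$. Since $T$ is independent, there are $j,k\in B\cap S$ such that $B-j-k+t+t'$ is a basis. Consider the octahedron $(B-j-k;j,k,t,t')$. By induction, one of its products is $\psi(B)$, and the remaining one or two are equal to $1$. If it were full with triple in $\cC$, that triple would have a repeated term, contradicting (I2). So its products agree, and $\psi(B)=1$.

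Since $\psi$ is constant, a triple of $\cC$ occurring in $\varphi$ would have three equal terms. This is impossible by (I2).
\end{proof}

\begin{prop}\label{prop:estimate}
If $n\geq4$ and $3^{2n-2}\delta_0\le\delta$, then every Pl\"ucker sum of length $n$ in a weak $F$-matroid is null.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:reduce}, we may assume that the matroid $\varphi$ is as in Lemma~\ref{lem:count} and that the sum is $\kappa=\sum_{i\in S}\varphi(S-i)\varphi(T+i)$.

Call an index $\omega$ {\em bad} if some triple of the initial class which occurs in $\varphi$ is not tropical for $\pi_\omega$, or if $\pi_\omega$ takes three distinct values on the root of some free class which occurs in $\varphi$. There are at most $3^{2n-2}$ octahedra, so by (I4) the initial class accounts for at most $3^{2n-2}\delta_0\leq\delta$ bad indices. By (I1), each free class accounts for at most $\delta$. By Lemma~\ref{lem:count} there are at most $(n-2)\delta$ bad indices. So it suffices to show that $\pi_\omega$ repeats a value on $\kappa$ whenever $\omega$ is not bad.

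Fix such an $\omega$. For each class $\cC$ occurring in $\varphi$, there is a homomorphism $\ell_\cC$ for which all the occurring triples of $\cC$ are tropical. We take $(\nu,\pi_\omega)$ for $\cJ$, by (I3). We take $\pi_\omega$ for the initial class. For a free class, the root is tropical for one of $\pm\pi_\omega$, and by (I4) so is the whole class. In each case $\ell_\cC$ determines $\pi_\omega$.

Let $w=(\ell_\cC\circ\psi_\cC)_\cC$, a function from the bases to the lexicographic product of the target groups. On any octahedron, all coordinates of $w$ except at most one give equal products. Hence $w$ is a weak matroid over the valuative hyperfield of this ordered group. That hyperfield is stringent, so $w$ is strong, and the maximum of $w(S-i)+w(T+i)$ is attained for two different $i\in S$. For these two indices, $\pi_\omega(\psi(S-i)\psi(T+i))$ has the same value, where $\psi=\prod_\cC\psi_\cC$. Finally, the products of $\varphi/\psi$ agree on every octahedron. By Theorem~\ref{thm:BLZ}, $\varphi$ is a rescaling of $\psi$, and a rescaling multiplies all terms of the sum by the same factor.
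\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
(1) Let $G_0$ be infinite cyclic with generator $x$. Take a single index $\omega$, with $\pi_\omega(x)=1$, and let $\cH_0=\emptyset$ and $\delta_0=\delta=0$. By Proposition~\ref{prop:estimate}, $F$ has (W).

Let $M$ be the binary affine geometry $AG(3,2)$ on $\{0,1,\dots,7\}$. All of its circuits and cocircuits have four elements. It has no full octahedra, so the constant function $1$ on its bases is a weak, hence strong, $F$-matroid. Its circuits and cocircuits are multiples of indicator vectors. Put
\[
X_e=x^{\,e\bmod3},\qquad Y_e=x^{\,3\lfloor e/3\rfloor}.
\]
Each of $X$ and $Y$ takes only three values, so any four of its entries form a sum of defect $0$. Thus $X$ is a vector and $Y$ is a covector. But $X\cdot Y=1+x+\dots+x^7$ has defect $1$ and is not null. So $F$ is not perfect.

\smallskip
(2) Put $\delta_0=3$, $\delta=3^{2k-1}$ and $n=2\delta$. Let $S=\{1,\dots,n\}$ and $T=\{n+1,\dots,2n-2\}$. Let $G_0$ be free on symbols $x_B$, one for each $(n-1)$-subset $B$ of $S\cup T$. Let $\cH_0$ be the union of the orbits of the triples
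\[
x_{Iab}x_{Icd}+x_{Iac}x_{Ibd}+x_{Iad}x_{Ibc}.
\]
Define $w(B)=-2\min B$, except that $w(S-1)$ is lowered from $-4$ to $-5$.

We determine where $w$ fails to be tropical. Consider an octahedron with $a<b<c<d$, and write $m(y)=\min(I+y)$. Before the lowering, the second and third terms both have value $-2m(a)-2m(b)$, and the first has value $-2m(a)-2m(c)$, which is no larger. So a failure requires that $m(b)<m(c)$, which forces $b<\min I$, and that $S-1$ is one of $Iac$, $Iad$, $Ibc$, $Ibd$. In the first two cases $b\notin S-1$, although $1<b<\min I\le n$. So $S-1$ is $Ibc$ or $Ibd$, and it follows that $a=1$, $b=2$, $c\in S$ and $d\in T$.

Let $\Omega$ be the set of $2$-subsets of $S$. For $\omega\in\Omega$, choose a permutation $\sigma_\omega$ which fixes $T$ pointwise and maps $\omega$ to $\{1,2\}$, and put $\pi_\omega(x_B)=w(\sigma_\omega B)$. The triple of an octahedron can fail to be tropical for $\pi_\omega$ only if exactly three of its four elements lie in $S$ and $\omega$ is a subset of those three. This happens for at most $\delta_0=3$ indices, so the construction applies. By Proposition~\ref{prop:estimate}, the resulting hyperfield has $({\rm W}_k)$.

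The function $\varphi(B)=x_B$ is a weak $F$-matroid. Consider its Pl\"ucker sum $\sum_{i\in S}x_{S-i}x_{T+i}$. The value of $w(S-i)+w(T+i)$ is $-7$ for $i=1$ and $-2-2i$ for $i\ge2$. These values are distinct, so the sum has defect
\[
|\Omega|=\binom n2=(n-1)\delta>(n-2)\delta.
\]
It is therefore not null, and $\varphi$ is not strong.\qed

\begin{proof}[Proof of Corollary~\ref{cor:C}]
By Lemma~\ref{lem:reduce}, property $({\rm W}_k)$ concerns only matroids on at most $2k-2$ elements, so it is expressed by a first-order sentence. Property (W) is the conjunction of these sentences. If it were finitely axiomatizable, then by compactness it would follow from the hyperfield axioms and a single $({\rm W}_k)$. This contradicts Theorem~\ref{thm:C}(2).
\end{proof}

\begin{thebibliography}{BLZ25}

\bibitem[And19]{And} L.~Anderson, Vectors of matroids over tracts, {\em J. Combin. Theory Ser. A} 161 (2019), 236--270.

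\bibitem[BB16]{BB16} M.~Baker and N.~Bowler, Matroids over hyperfields, arXiv:1601.01204.

\bibitem[BB19]{BB19} M.~Baker and N.~Bowler, Matroids over partial hyperstructures, {\em Adv. Math.} 343 (2019), 821--863.

\bibitem[BL25]{BL} M.~Baker and O.~Lorscheid, Foundations of matroids, Part 1: Matroids without large uniform minors, {\em Mem. Amer. Math. Soc.} (2025).

\bibitem[BLZ25]{BLZ} M.~Baker, O.~Lorscheid and T.~Zhang, Foundations of matroids, Part 2: Further theory, examples, and computational methods, {\em Comb. Theory} 5(1) (2025), \#1; arXiv:2310.19952.

\bibitem[BZ21]{BZ} M.~Baker and T.~Zhang, Fusion rules for pastures and tracts, arXiv:2107.11700.

\bibitem[BS92]{BS92} V.~Bergelson and D.~B.~Shapiro, Multiplicative subgroups of finite index in a ring, {\em Proc. Amer. Math. Soc.} 116 (1992), 885--896.

\bibitem[BP19]{BP} N.~Bowler and R.~Pendavingh, Perfect matroids over hyperfields, arXiv:1908.03420.

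\bibitem[BS21]{BS21} N.~Bowler and T.~Su, Classification of doubly distributive skew hyperfields and stringent hypergroups, {\em J. Algebra} 574 (2021), 669--698.

\bibitem[CLY20]{CLY} M.~Celaya, G.~Loho and C.~H.~Yuen, Oriented matroids from triangulations of products of simplices, arXiv:2005.01787.

\bibitem[DW92]{DW92} A.~Dress and W.~Wenzel, Perfect matroids, {\em Adv. Math.} 91 (1992), 158--208.

\bibitem[Kra83]{Krasner} M.~Krasner, A class of hyperrings and hyperfields, {\em Internat. J. Math. Math. Sci.} 6 (1983), 307--311.

\bibitem[LL26]{LL} T.~Le and C.~Lowen, On the asymptotic behavior of finite hyperfields, arXiv:2603.19205.

\bibitem[MS15]{MS} D.~Maclagan and B.~Sturmfels, {\em Introduction to Tropical Geometry}, Amer. Math. Soc., 2015.

\bibitem[Smi24]{Smith} B.~Smith, Matroids over tropical extensions of tracts, arXiv:2406.03167.

\bibitem[Tur94]{Turnwald} G.~Turnwald, Multiplicative subgroups of finite index in a division ring, {\em Proc. Amer. Math. Soc.} 120 (1994), 377--381.

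\bibitem[Wen91]{Wenzel} W.~Wenzel, Projective equivalence of matroids with coefficients, {\em J. Combin. Theory Ser. A} 57 (1991), 15--45.

\bibitem[Wit37]{Witt} E.~Witt, Theorie der quadratischen Formen in beliebigen K\"orpern, {\em J. Reine Angew. Math.} 176 (1937), 31--44.

\end{thebibliography}

\end{document}
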